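# A short proof of the integral formula for the level zero quantum Knizhnik–Zamolodchikov equation with $|q|=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Miwa and Takeyama that certain integrals of double sine functions solve the level zero quantum Knizhnik–Zamolodchikov equation for the vector representation of $U_q(\widehat{sl}_n)$, $|q|=1$. The proof covers all weights in the positive Weyl chamber and includes a construction of the contour integral. It uses one addition formula, the triangle inequality and partial fractions.

## 1. Introduction

In this paper we reprove the main theorem of [MT]. It gives integral solutions of the quantum Knizhnik–Zamolodchikov equation [FR]

$$
\begin{aligned}
f(\beta_1,\ldots,\beta_r-\lambda i,\ldots,\beta_N)
={}&R_{r,r-1}(\beta_r-\beta_{r-1}-\lambda i)\cdots R_{r,1}(\beta_r-\beta_1-\lambda i)\\
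&\times R_{r,N}(\beta_r-\beta_N)\cdots R_{r,r+1}(\beta_r-\beta_{r+1})\,f(\beta_1,\ldots,\beta_N)
\end{aligned}\tag{1}
$$

at level zero, that is, for $\lambda=4\pi/n$. The values of $f$ lie in $V^{\otimes N}$, where $V$ has the basis $v_0,\ldots,v_{n-1}$. For $\rho>0$ we write

$$
a=\frac{\pi i}{n},\qquad s(x)=\operatorname{sh}\frac{\pi x}{\rho},\qquad e(x)=\exp\frac{\pi x}{\rho},\qquad q=e(-2a),
$$

so that $\lambda i=4a$. The matrix $R(\beta)$ fixes $v_j\otimes v_j$, and for $j\ne k$

$$
R(\beta)\,v_j\otimes v_k=\frac{s(\beta)\,v_j\otimes v_k-e\bigl(\operatorname{sgn}(k-j)\beta\bigr)\,s(2a)\,v_k\otimes v_j}{s(\beta-2a)} .
$$

For $n=2$, solutions of this kind go back to Smirnov [S]. For general $n$, Miwa and Takeyama [MT] expressed them by a hypergeometric pairing in the sense of Tarasov and Varchenko [TV1]. The formula was extended to other levels in [MTT], where the proof refers back to [MT]. As in these works, we deduce (1) from an exchange relation and a cyclic property. The proof in [MT] has three steps, and we simplify each of them.

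1. *Exchange relation.* We pass to the eigenvectors of the permuted $R$-matrix. All cases then follow from one statement: a certain operator preserves two classes of functions of two variables.
2. *Convergence.* One inequality between adjacent rows of variables gives a global bound. No decomposition into chambers, change of variables or positivity of a quadratic form is needed.
3. *Cyclic property.* The poles on the two sides of the contour lie in different classes modulo $\lambda i$. So we need not check which poles a shifted contour meets.

The existence and analytic continuation of the contour integral are taken for granted in [MT]. We obtain both by partial fractions. The only results we quote are standard properties of the double sine function.

Finally we indicate what is borrowed. The addition formula (3) is used in [MT]. Its rational version is applied row by row, much as here, at the end of Section 3 of [TV2]; see [RTV] for the geometry behind the exchange relation. A sorting argument for an inequality close to (9) is in [BDKK, Appendix B], where it is taken from Iorgov and Shadura. Defining Barnes integrals by continuation in the positions of the poles is standard (see [TV1]), and so is the partial fraction expansion for dependent linear forms.

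## 2. Exchange relation

From now on $\rho$ may be any complex number with $\operatorname{Re}\rho>0$. Fix integers $N=\nu_0\ge\nu_1\ge\cdots\ge\nu_n=0$. Let $\mathcal Z$ be the set of $J=(j_1,\ldots,j_N)\in\{0,\ldots,n-1\}^N$ having exactly $\nu_j$ entries $\ge j$ for each $j$. Put $v_J=v_{j_1}\otimes\cdots\otimes v_{j_N}$.

We call the variables $\gamma_{j,1},\ldots,\gamma_{j,\nu_j}$ *row* $j$. Row $0$ consists of $\gamma_{0,m}=\beta_m$. Two variables in adjacent rows are *neighbours*. Given $J$, write $\{r;\ j_r\ge j\}=\{r_{j,1}<\cdots<r_{j,\nu_j}\}$ and call $r_{j,m}$ the *site* of $\gamma_{j,m}$. Thus site $r$ carries one variable from each of the rows $0,\ldots,j_r$.

For $\omega=\rho,\lambda$ set

$$
\theta^\omega_{\pm1}(x)=\operatorname{sh}\frac{\pi}{\omega}(x\pm a),\qquad \theta^\omega_0(x)=\exp\Bigl(-\frac{\pi x}{\omega}\Bigr),
$$

$$
G^\omega_J=\prod_{j=1}^{n-1}\prod_{m,m'}\theta^\omega_{\operatorname{sgn}(r_{j,m}-r_{j-1,m'})}(\gamma_{j,m}-\gamma_{j-1,m'}),\qquad
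g_J=G^\rho_J\prod_{j=1}^{n-1}\prod_{m<m'}s(\gamma_{j,m'}-\gamma_{j,m}-2a).
$$

The weight functions of [MT] are

$$
w_J=\operatorname{Skew}g_J,\qquad W_J=\operatorname{Skew}G^\lambda_J,
$$

where $\operatorname{Skew}$ is the signed sum over the permutations within each of the rows $1,\ldots,n-1$. For an ordering $p=(p_1,\ldots,p_N)$ of $1,\ldots,N$, put

$$
w^{p}=\sum_{J\in\mathcal Z}w_{(j_{p_1},\ldots,j_{p_N})}(\beta_{p_1},\ldots,\beta_{p_N})\,v_J .
$$

**Lemma 1.** *We have $w^{(\ldots,r',r,\ldots)}=R_{r,r'}(\beta_r-\beta_{r'})\,w^{(\ldots,r,r',\ldots)}$.*

*Proof.* Fix two consecutive sites, and collect the factors of $g_J$ that involve a variable at some other site. Their product is symmetric, row by row, in the variables at the two sites. It is also unchanged when the two corresponding entries of $J$ are interchanged. So we may skew-symmetrize first over the variables at the two sites, and assume $N=2$. The claim becomes

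$$
w(\beta_2,\beta_1)=PR(\beta)\,w(\beta_1,\beta_2),
$$

where $w=\sum_J w_Jv_J$, $\beta=\beta_1-\beta_2$, and $P$ is the flip.

Let $j<k$. In the basis $v_j\otimes v_k,\ v_k\otimes v_j$ we have

$$
PR(\beta)=\frac1{s(\beta-2a)}\begin{pmatrix}-e(\beta)s(2a)&s(\beta)\\ s(\beta)&-e(-\beta)s(2a)\end{pmatrix}.
$$

The vectors $(q,1)$ and $(1,-q)$ are left eigenvectors, with eigenvalues $1$ and $s(2a+\beta)/s(2a-\beta)$. They are independent if $q^2\ne-1$, which we may assume by continuity.

Say that a function of $(x_1,x_2)$, possibly depending on further variables, is of *type $+$* if it is symmetric in $x_1,x_2$. Say that it is of *type $-$* if it is $s(x_2-x_1+2a)$ times a function of type $+$. It suffices to show that, as functions of $(\beta_1,\beta_2)$,

$$
w_{jj}\ \text{ and }\ qw_{jk}+w_{kj}\ \text{ are of type }+,\qquad w_{jk}-qw_{kj}\ \text{ is of type }-.\tag{2}
$$

For two rows $x=(x_1,x_2)$ and $y=(y_1,y_2)$, put $X=x_2-x_1$, $Y=y_2-y_1$ and

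$$
U=s(y_2-x_1+a)\,s(x_2-y_1+a)=\tfrac12\operatorname{ch}\tfrac\pi\rho(X+Y+2a)-\tfrac12\operatorname{ch}\tfrac\pi\rho(x_1+x_2-y_1-y_2).
$$

The second expression gives

$$
\operatorname{Skew}_xU=s(X)\,s(Y+2a),\qquad \operatorname{Skew}_yU=s(Y)\,s(X+2a).\tag{3}
$$

For a function $F$ of $y$ and of the subsequent rows, define

$$
TF=-e(x_1+x_2-y_1-y_2)\operatorname{Skew}_y\bigl\{U\,s(Y-2a)\,F\bigr\}.
$$

If $F$ is of type $\pm$ in $y$, then $TF$ is of the same type in $x$. To see this, note that $s(Y+2a)s(Y-2a)$ is symmetric in $y$. For $F$ of type $+$, the first formula in (3) therefore gives $\operatorname{Skew}_xTF=0$. For $F$ of type $-$, the factor $s(Y-2a)F$ comes out of $\operatorname{Skew}_y$, and the second formula applies.

By definition, $w_{jj}=T^j1$, $w_{jk}=c\,T^jA$ and $w_{kj}=c\,T^jB$. Here $y$ is row $j$, $z=\gamma_{j+1,1}$, $c=e(z-\gamma_{k,1})$ and

$$
A=e(y_2-z)\,s(z-y_1+a),\qquad B=e(y_1-z)\,s(z-y_2-a).
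$$

Now

$$
qA+B=\tfrac12e(-a)\bigl\{e(Y)+e(-Y)-(q+q^{-1})\,e(y_1+y_2-2z)\bigr\},\qquad A-qB=e(-a)\,s(Y+2a).
$$

These are of types $+$ and $-$ respectively, and (2) follows. $\square$

## 3. Integral formula

Let $S_2(x)=S_2(x|\rho,\lambda)$ be the double sine function, and put

$$
\varphi(x)=\frac1{S_2(ix-\frac\pi n)\,S_2(-ix-\frac\pi n)},\qquad K=\prod_{j=1}^{n-1}\prod_{m,m'}\varphi(\gamma_{j,m}-\gamma_{j-1,m'}).
$$

We use three standard facts (see [JM], and [R, Corollary 2.3] for the uniformity in $\rho$). First, the even function $\varphi$ is meromorphic in $(x,\rho)$. Its poles are simple and lie on the hyperplanes $\pm x=a-k\lambda i-l\rho i$ with $k,l\in\mathbf Z_{\ge0}$. Second, the relation $S_2(x)=2\sin(\pi x/\rho)\,S_2(x+\lambda)$ gives

$$
\varphi(x+4a)\,s(x+5a)=-\varphi(x)\,s(x-a).\tag{4}
$$

Third, as $\operatorname{Re}x\to\pm\infty$, locally uniformly in $\operatorname{Im}x$ and $\rho$,

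$$
\varphi(x)=O\bigl(e^{-(n/4+3\kappa)|\operatorname{Re}x|}\bigr),\qquad \kappa=\operatorname{Re}\frac{\pi}{2\rho}>0.\tag{5}
$$

For $W$ in the linear span of the $W_J$, the formula of [MT] is

$$
f_W=\sum_{J\in\mathcal Z}\Bigl(\int K\,w_J\,W\,d\gamma\Bigr)v_J .\tag{6}
$$

The integral is over the $\nu=\nu_1+\cdots+\nu_{n-1}$ variables in the rows $j\ge1$. Its contour is specified by the forms

$$
\ell=z-z'-a+k\lambda i+l\rho i,\tag{7}
$$

where $(z,z')$ is an ordered pair of neighbours. The poles of $K$ are given by $\ell=0$ with $k,l\ge0$. The rule is to deform the real contour so that $z$ passes above this pole and $z'$ below it. As explained in [MTT, Section 2], the rule is applied to each term of the skew-symmetrization in $W$, and only to the poles which that term really has. We make it precise in (10).

By linearity we fix $L\in\mathcal Z$ and take $W=W_L$. Since $Kw_J$ is skew-symmetric, all terms of $W_L$ contribute equally after renaming the variables. Thus

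$$
f_W=\nu_1!\cdots\nu_{n-1}!\;f^{(1,\ldots,N)},\qquad\text{where}\quad f^p=\int\Phi\,w^p\,d\gamma,\quad \Phi=KG^\lambda_L .
$$

By an *integrand* we mean a function $F=\pm\Phi g$, where $g$ is obtained from some $g_J$ by permuting the variables within the rows, row $0$ included.

We assume that the weight lies in the positive Weyl chamber:

$$
\nu_{j-1}+\nu_{j+1}\ge2\nu_j\qquad(1\le j\le n-1).\tag{8}
$$

**Proposition 2.** *Let $\beta$, $\rho$ and $\operatorname{Im}\gamma$ range over compact sets. Multiply an integrand by the finitely many forms (7) that define its poles in this region. The product is $O(e^{-\varepsilon|\gamma|})$ for some $\varepsilon>0$.*

*Proof.* For real tuples $x,y$ of lengths $\mu\ge\mu'$, put $\|x\|=\sum_m|x_m|$ and

$$
Q(x,y)=\sum_{m,m'}|x_m-y_{m'}|-\sum_{m<m'}|x_m-x_{m'}|-\sum_{m<m'}|y_m-y_{m'}| .
$$

We claim that

$$
Q(x,y)\ge(\mu-\mu')\bigl(\|y\|-\|x\|\bigr)+\bigl|\,\|y\|-\|x\|\,\bigr| .\tag{9}
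$$

Appending a zero to $y$ adds $\|x\|-\|y\|$ to both sides, so we may take $\mu=\mu'$. Arrange both tuples in increasing order. For $m<m'$,

$$
(x_{m'}-x_m)+(y_{m'}-y_m)\le|x_{m'}-y_m|+|x_m-y_{m'}| .
$$

Hence $Q(x,y)\ge\sum_m|x_m-y_m|$, which gives (9).

By (5), the three factors of $F$ attached to a pair of neighbours with difference $x$ are together $O(e^{-\kappa|\operatorname{Re}x|})$. The factor attached to a pair in one row is $O(e^{2\kappa|\operatorname{Re}x|})$. Let $x^j$ be the real part of row $j$ for $1\le j\le n-1$. Let $x^n$ be empty, and let $x^0$ consist of $N$ zeros. Since $\beta$ is bounded, our product is at most a polynomial times $\exp\bigl(-\kappa\sum_{j=1}^nQ(x^{j-1},x^j)\bigr)$. Summing (9) and using $\|x^0\|=\|x^n\|=0$, we get

$$
\sum_{j=1}^nQ(x^{j-1},x^j)\ \ge\ \sum_{j=1}^{n-1}(\nu_{j-1}-2\nu_j+\nu_{j+1})\|x^j\|+2\max_j\|x^j\| .
$$

By (8), the right side is at least $2\max_j\|x^j\|$. $\square$

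We turn to the contour. Denote the integration variables by $\xi_1,\ldots,\xi_\nu$, and put $\xi_0=0$. We regard a form $\xi_u-\xi_v+c$ with $u\neq v$ as an arrow $u\to v$, and call $c$ its constant term. A *cycle* is an oriented cycle of arrows without repeated vertices. The sum of the forms in a cycle does not depend on $\xi$.

**Lemma 3.** *Let $M>0$, and let $E(\xi)$ be holomorphic and exponentially decreasing in the tube $|\operatorname{Im}\xi_u|\le\nu M$. Let $\ell_1,\ldots,\ell_b$ be arrows with constant terms $c_1,\ldots,c_b$. Then*

$$
\int_{\mathbf R^\nu}\frac{E\,d\xi}{\ell_1\cdots\ell_b}
$$

*continues meromorphically from the region $\operatorname{Im}c_h>0$ to the region $\operatorname{Im}c_h>-M$ $(1\le h\le b)$. Poles occur only where the sum of a cycle vanishes. The same holds if $E$ depends holomorphically on parameters, with locally uniform decay.*

*Proof.* If there is a cycle $Z$, multiply by $1=\sum_{h\in Z}\ell_h\big/\sum_{h\in Z}c_h$ and use induction on $b$.

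If there is none, label the vertices by consecutive integers $y_u$ so that $y_0=0$ and $y_u>y_v$ for every arrow $u\to v$. Moving $\mathbf R^\nu$ to $\mathbf R^\nu+iMy$ keeps us in the tube and increases each $\operatorname{Im}\ell_h$, in the end by at least $M$. The integral is unchanged, and in its new form it is holomorphic for $\operatorname{Im}c_h>-M$. $\square$

If the site of $z$ in $L$ is smaller than that of its neighbour $z'$, then $G^\lambda_L$ contains the factor $\pm\operatorname{sh}\frac\pi\lambda(z-z'-a)$. This cancels the poles (7) with $l=0$ for the pair $(z,z')$. Let $\mathcal P$ be the set of the remaining forms (7) with $k,l\ge0$. It contains the poles of every integrand. Its elements are arrows, the $\beta_r$ being counted in the constant terms.

Let $(\beta,\rho)$ range over a relatively compact domain. Choose $M>0$ so that all constant terms in $\mathcal P$ have imaginary part greater than $-M$. Given an integrand $F$, choose a finite set $H\subset\mathcal P$ containing its poles in the tube of Lemma 3. We displace these poles by setting

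$$
F_t=F\prod_{\ell\in H}\frac{\ell}{\ell+t}.
$$

For $\operatorname{Im}t>M$, all poles of $F_t$ lie on the prescribed side of the real contour. As $t$ returns to $0$, they push the contour ahead of them. So the integral in (6) is

$$
\int F\,d\gamma=\Bigl(\text{the continuation in $t$ of }\int_{\mathbf R^\nu}F_t\,d\gamma\Bigr)\Big|_{t=0}.\tag{10}
$$

Proposition 2 and Lemma 3 provide the continuation. They express it as a finite linear combination of absolutely convergent integrals.

**Lemma 4.** (i) *Formula (10) defines a meromorphic function of $(\beta,\rho)$, independent of $H$ and $M$. It respects linear relations among integrands with coefficients independent of the integration variables.*

(ii) *Let $\tau$ add $\lambda i$ to some of the variables $\gamma_{j,m}$, $j\ge0$. If both $F$ and $\tau F$ are integrands, then $\tau\int F\,d\gamma=\int\tau F\,d\gamma$.*

*Proof.* (i) Suppose that a cycle in $\mathcal P$ has sum zero identically in $(\beta,\rho)$. Then all its forms have $l=0$, and if it visits the vertex $0$, it enters and leaves through the same $\beta_r$. By the definition of $\mathcal P$, the site in $L$ never increases along the cycle, so it is constant. The variables at one site form a chain of neighbours, so the cycle has length two. Its sum then lies in $-2a+4a\mathbf Z$, a contradiction. Hence the continuation is regular at $t=0$ for generic $(\beta,\rho)$.

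Adding a form $\ell$ to $H$ changes $F_t$ by $-tF_t/(\ell+t)$. The integral of $F_t/(\ell+t)$ is regular at $t=0$ for the same reason, so (10) does not change. We may therefore always use one sufficiently large $H$. This gives the independence of $M$ and the linearity.

(ii) Since $2a\notin\lambda i\mathbf Z$, distinct forms (7) define distinct hyperplanes in the space of $(\gamma,\beta,\rho)$, even if all $k\in\mathbf Z$ are allowed. The shift $\tau$ changes only $k$. Thus, if $\ell\in\mathcal P$ is a pole of $F$, the corresponding pole of $\tau F$ is represented in $\mathcal P$ by $\tau\ell$ itself.

Take for $H$ the poles of $F$ in the tube $|\operatorname{Im}\xi_u|\le\nu M+\lambda$, and use $\tau H$ for $\tau F$. Then $(\tau F)_t=\tau(F_t)$. For large $\operatorname{Im}t$ the function $F_t$ has no poles in this tube, and Cauchy's theorem gives

$$
\tau\int_{\mathbf R^\nu}F_t\,d\gamma=\int_{\mathbf R^\nu}(\tau F)_t\,d\gamma .
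$$

Now continue to $t=0$. $\square$

The poles of (10) occur where the contour is pinched. A cycle sum that does not involve $\beta$ lies in $a\mathbf Z+\rho i\mathbf Z$. So the integral can be specialized to every $\rho>0$, except possibly when $q$ is a root of unity. Such a proviso is implicit in [MT] as well: for $q^2=1$ the rule asks the contour to pass both above and below the same pole.

**Lemma 5.** *We have $f^{(p_1,\ldots,p_N)}\big|_{\beta_{p_N}\to\beta_{p_N}+\lambda i}=f^{(p_N,p_1,\ldots,p_{N-1})}$.*

*Proof.* Let $g$ be a term, taken with its sign, of the skew-symmetrization defining a component of $w^p$. It distributes the variables over $N$ sites. Moving the last site to the front gives a term $g'$ of the same component of $w^{(p_N,p_1,\ldots,p_{N-1})}$, and $g\mapsto g'$ is a bijection. Let $\tau$ add $\lambda i=4a$ to the variables at the last site of $g$. By Lemma 4 it suffices to show that $\tau(\Phi g)=\Phi g'$.

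Only the differences $x=z-z'$ with $z$ shifted and $z'$ unshifted matter.

Suppose that $z$ and $z'$ are neighbours. Then $g$ contains $\pm s(x+a)$ and $g'$ contains $\pm s(x-a)$, with the same sign. The corresponding factor of $G^\lambda_L$ changes sign under $\tau$. So (4) is exactly the required identity for this pair.

Suppose that $z$ and $z'$ lie in the same row $j\ge1$. Then $\tau$ turns the factor $s(x-2a)$ of $g$ into $-s(-x-2a)$, which is minus the factor of $g'$. These signs multiply to $(-1)^{\nu_j-1}$. This is the sign of the cyclic permutation of row $j$ that takes $g$ to $g'$. $\square$

We can now prove the theorem of [MT].

**Theorem 6.** *Under the condition (8), the function $f_W$ satisfies (1) with $\lambda=4\pi/n$ for every $W$ in the span of the $W_J$. The equation is an identity of meromorphic functions of $(\beta,\rho)$. In particular, it holds for every $\rho>0$ at which $f_W$ is defined.*

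*Proof.* Put $f=f^{(1,\ldots,N)}$, and let $p'$ be the sequence $1,\ldots,N$ with $r$ omitted. Integrating Lemma 1 against $\Phi$, we get

$$
\begin{aligned}
f&=R_{r,r-1}(\beta_r-\beta_{r-1})\cdots R_{r,1}(\beta_r-\beta_1)\,f^{(r,p')},\\
f^{(p',r)}&=R_{r,N}(\beta_r-\beta_N)\cdots R_{r,r+1}(\beta_r-\beta_{r+1})\,f .
\end{aligned}
$$

Replace $\beta_r$ by $\beta_r-\lambda i$ in the first line. By Lemma 5, this turns $f^{(r,p')}$ into $f^{(p',r)}$. Substituting the second line gives (1). $\square$
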